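\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Condition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\begin{document}

\centerline{\Large\bf The optimal exponential decay law under Mourre's inequality}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a perturbation of strength $\kappa$ of an eigenvalue embedded in a
Mourre interval. If $\nu\ge2$ commutators with the conjugate operator exist,
the survival amplitude equals a matrix semigroup up to a remainder whose order
in $\kappa$ and $t$ we determine exactly. The remainder is
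$O(\kappa^2t^{5/2-\nu})$ for $\nu\ge3$ and $O(|\kappa|^{3/2})$ for $\nu=2$,
with better bounds at late times. For $\nu=1$ the exponential law can fail.
The eigenvalue may be degenerate, and no Fermi Golden Rule condition is imposed.
\end{abstract}

\section{Introduction and results}

An eigenvalue $\lambda$ inside the continuous spectrum of a Hamiltonian $H$
usually disappears when $H$ is replaced by
\[H_\kappa=H+\kappa V\,,\qquad(\kappa\text{ small})\,.\]
What remains of it are metastable states. If $P$ is the eigenprojection, one
expects $Pe^{-iH_\kappa t}P$ to stay close, for all $t\ge0$, to a semigroup
$e^{-ih_\kappa t}$ on $\Ran P$, the eigenvalues of $h_\kappa$ being the
resonances. We determine how close it stays when all that is known is Mourre's
inequality \cite{Mo} and the existence of $\nu$ commutators.

For systems with an analytic spectral deformation the decay law is due to
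Hunziker \cite{Hu}. Analyticity was relaxed in \cite{Or,SW,MeSi,CoSo,KR}. Our
starting point is the theorem of Cattaneo, Graf and Hunziker \cite{CGH}. It
concerns a simple eigenvalue with a positive Golden Rule decay rate and gives,
for $\nu\ge n+5$, the remainders $O(\kappa^2|\log|\kappa||\,t^{-n})$ and
$O(\kappa^2t^{1-n})$. For simple eigenvalues the condition on the decay rate was
removed in \cite{JN1,CJN}. There the weighted reduced resolvent is assumed to
have a H\"older or Dini continuous derivative, and the error is $O(\kappa^2)$,
without decay in $t$. Results on degenerate eigenvalues are found in
\cite{Or,MeSi,JN2} and in \cite{KM}, where three derivatives of the reduced
resolvent and a Golden Rule condition yield a remainder $O(1/t)$.

We keep the general hypotheses of \cite{CGH} and add none. Commutators
$\ad_A(X)=[X,A]$ are understood as forms and iterated after extension.

\begin{con}\label{con}
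\begin{itemize}
\item[a)] $H$ is self-adjoint on $\cH$ and has the eigenvalue $\lambda$, with
eigenprojection $P$. The operator $V$ is symmetric and bounded relative to $H$.
\item[b)] $A$ is self-adjoint and $e^{isA}\cD(H)\subset\cD(H)$ for
$s\in\mathbb R$. For $j\le\nu$ the forms $\ad_A^j(H)$ and $\ad_A^j(V)$ on
$\cD(H)\cap\cD(A)$ extend to $H$-bounded operators.
\item[c)] For an open interval $\Delta\ni\lambda$, some $\theta>0$ and a
compact $K$,
\[E_\Delta(H)\,i[H,A]\,E_\Delta(H)\ge\theta E_\Delta(H)+K\,.\]
\end{itemize}
\end{con}

By the virial theorem $N=\dim\Ran P$ is finite. With $\bar P=1-P$ and
$\widehat X=\bar PX\bar P$ we set
\[F(z,\kappa)=PV\bar P(z-\widehat H_\kappa)^{-1}\bar PVP\,.\]
The size of the remainder is given, with $\langle t\rangle=1+t$, by
\begin{align*}
\eta_\nu(\kappa,t)&=\min\bigl\{\kappa^2\langle t\rangle^{5/2-\nu},\
|\kappa|\langle t\rangle^{3/2-\nu},\ \langle t\rangle^{1-\nu}\bigr\}\,,
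\qquad(\nu\ge3)\,,\\
\eta_2(\kappa,t)&=\min\bigl\{|\kappa|^{3/2},\
|\kappa|\langle t\rangle^{-1/2},\ \langle t\rangle^{-1}\bigr\}\,.
\end{align*}
The minimum passes from one entry to the next at $t\approx|\kappa|^{-1}$ and at
$t\approx\kappa^{-2}$.

\begin{thm}\label{main}
Assume Condition \ref{con} with $\nu\ge2$. There is an open interval
$I\ni\lambda$ with the following property. If $g\in C_0^\infty(I)$ equals $1$
near $\lambda$ and $\kappa$ is small, there are operators $h_\kappa$,
$a(\kappa)$ on $\Ran P$ such that
\begin{equation}\label{law}
Pe^{-iH_\kappa t}g(H_\kappa)P=e^{-ih_\kappa t}a(\kappa)+b(\kappa,t)\,,
\qquad(t\ge0)\,,
\end{equation}
where
\begin{equation}\label{rem}
\|a(\kappa)-1\|\le C\eta_\nu(\kappa,0)\,,\qquad
\|b(\kappa,t)\|\le C\eta_\nu(\kappa,t)\,.
\end{equation}
The semigroup $e^{-ih_\kappa t}$ is uniformly bounded, the limit
$F(\lambda+i0,0)$ exists, and
\begin{equation}\label{exp}
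h_\kappa=\lambda+\kappa PVP+\kappa^2F(\lambda+i0,0)+o(\kappa^2)\,.
\end{equation}
\end{thm}

Thus the bound $\kappa^2\langle t\rangle^{-n}$, $n\ge0$, needs $n+3$
commutators instead of $n+6$. Since $P(1-g(H_\kappa))P=O(\kappa^2)$, with the
same bound after inserting the propagator, we also get
\[\sup_{t\ge0}\|Pe^{-iH_\kappa t}P-e^{-ih_\kappa t}\|\le
\begin{cases}C\kappa^2\,,&(\nu\ge3)\,,\\ C|\kappa|^{3/2}\,,&(\nu=2)\,.\end{cases}\]
The constant in (\ref{rem}) and the range of $\kappa$ depend only on $\nu$, $N$,
$g$, the relative bounds in Condition \ref{con}, $\|A^{\nu-1}P\|$, and the
constants in the form (\ref{mourre}) of Mourre's inequality. We call these the
\emph{data} of the system.

The theorem cannot be improved. For a simple eigenvalue with normalized
eigenvector $\varphi$, let
$u_\kappa(t)=(\varphi,e^{-iH_\kappa t}g(H_\kappa)\varphi)$.

\begin{thm}\label{sharp}
Among systems satisfying Condition \ref{con} with $N=1$ there are the following.
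\begin{itemize}
\item[a)] For $\nu\ge2$, a family with uniform data and a constant $c>0$ such
that, for every small $\kappa>0$ and every $\tau\ge0$, some member satisfies
\[\inf_{a,\mu\in\mathbb C}\ \sup_{t\ge\tau}|u_\kappa(t)-ae^{-i\mu t}|
\ge c\,\eta_\nu(\kappa,\tau)\,.\]
\item[b)] For $\nu\ge2$ and any real $n>\nu-5/2$, a single system for which
$|u_\kappa(t)-ae^{-i\mu t}|\le C\kappa^2\langle t\rangle^{-n}$ fails, however
$a$ and $\mu$ are chosen as functions of $\kappa$.
\item[c)] For $\nu=1$, a single system with
$\liminf_{\kappa\to0}\inf_{a,\mu}\sup_{t\ge0}|u_\kappa(t)-ae^{-i\mu t}|>0$.
\end{itemize}
\end{thm}

The next statement describes the meaning of $h_\kappa$. Part b) fixes a simple
resonance up to $O(\kappa^{2\nu})$, compared with $O(\kappa^4)$ in \cite{CGH}.

\begin{prop}\label{prop}
In the situation of Theorem \ref{main}:
\begin{itemize}
\item[a)] $\dim\ker(H_\kappa-E)=\dim\ker(h_\kappa-E)$ for all real $E$ with
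$g(E)\ne0$.
\item[b)] If $N=1$ and (\ref{law}), (\ref{rem}) also hold with
$\tilde h_\kappa,\tilde a,\tilde b$, then
$|h_\kappa-\tilde h_\kappa|\le C|\Im h_\kappa|^\nu$.
\item[c)] Let $W=(1+A^2)^{(1-\nu)/2}$. There are operators
$\Phi:\Ran P\to\cH$ and $\Phi':\cH\to\Ran P$, bounded uniformly in $\kappa$,
such that
\[\|We^{-iH_\kappa t}g(H_\kappa)W-\Phi e^{-ih_\kappa t}\Phi'\|
\le C\langle t\rangle^{1-\nu}\,,\qquad(t\ge0)\,.\]
\end{itemize}
\end{prop}

The proof of Theorem \ref{main} uses two auxiliary results. The first is due to
M{\o}ller and Westrich \cite[Thm.~1.6]{MW}, who lowered by one the number of
commutators required in \cite{CGH}.

\begin{thm}[\cite{MW}]\label{mw}
Condition \ref{con} implies $\Ran P\subset\cD(A^{\nu-1})$.
\end{thm}

The second replaces the smoothness of the reduced resolvent. From now on
$\lambda=0$. A bounded operator $X$ is of class $C^\nu(A)$ if
$\|X\|_\nu=\sum_{j\le\nu}\|\ad_A^j(X)\|$ is finite. For such $X$ we use the
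substitute for $e^{-\e A}Xe^{\e A}$ of Jensen, Mourre and Perry \cite{JMP},
\[X(\e)=\sum_{j=0}^{\nu-1}\frac{\e^j}{j!}\ad_A^j(X)\,.\]
For any family $Y$ of operators depending on $\e$ we write
\[DY=\partial_\e Y+AY-YA\,.\]
Here $A$ is to be read as $0$ on $\Ran P$, when this is regarded as a separate
space. So $D$ obeys the Leibniz rule, and $D=\partial_\e$ for operators from
$\Ran P$ to itself.

\begin{thm}\label{gap}
Assume Condition \ref{con} with $\nu\ge2$, and multiply $A$ by a suitable
positive constant. There is a bounded function $\phi$, with $\phi(x)=x$ on an
open interval $I\ni0$, such that $L_\kappa=\phi(H_\kappa)$ is of class
$C^\nu(A)$ and $T=L_\kappa(\e)$ has the following properties. Let $\e_0$ be
small, $\e_k=2^{-k}\e_0$, and then let $\kappa$ be small. There are numbers
$y_k\in[\e_k/2,3\e_k/4]$ such that for $\e_{k+1}\le\e\le\e_k$:
\begin{itemize}
\item[a)] The line $\ell_k=\{\Im z=-y_k\}$ does not meet the spectrum of $T$.
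The Riesz projection $\Pi_k$ for the spectrum above it has a rank $N_k\le N$
which does not depend on $\e$.
\item[b)] With $\bar\Pi_k=1-\Pi_k$ and $U_k(t)=e^{-iTt}\bar\Pi_k$,
\begin{equation}\label{U}
\|U_k(t)\|\le Ce^{-\e t/2}\,,\qquad\|DU_k(t)\|\le C\e^{\nu-2}e^{-\e t/2}\,,
\qquad(t\ge0)\,,
\end{equation}
where $C$ is independent of $k$, $\kappa$ and $\e_0$.
\end{itemize}
\end{thm}

We let $\e$ decrease to $0$ and record each eigenvalue of $T$ when the line
passes it. Every resonance is thereby computed at the scale of its own width,
so no lower bound on the widths is needed. Approximate deformations have been
used to define resonances in \cite{CMR}, and the choice of contours by a minimum
modulus argument is familiar from resonance expansions \cite{TZ}.

Theorem \ref{gap} is proved in Section \ref{s2}, Theorem \ref{main} and
Proposition \ref{prop} in Section \ref{s3}, and Theorem \ref{sharp} in Section
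\ref{s4}.

\section{Proofs of the auxiliary results}\label{s2}

Let $J$ be the inclusion of $\Ran P$ into $\cH$, so that $P=JJ^*$. Since
$H_\kappa J=\kappa VJ$,
\begin{equation}\label{quad}
\|J^*f(H_\kappa)J\|\le C\kappa^2\sup_x|f(x)|/x^2
\end{equation}
for Borel functions $f$ with $f(0)=0$.

\begin{lem}\label{reg}
For $\chi\in C_0^\infty(\mathbb R)$ and small $\kappa$ we have
$\|\chi(H_\kappa)\|_\nu\le C$ and $\|\chi(H_\kappa)-\chi(H)\|_\nu\le C|\kappa|$.
Moreover $V(i-H)^{-1}$ is of class $C^1(A)$.
\end{lem}
\begin{proof}
$H_\kappa$ is self-adjoint on $\cD(H)$ and has $\nu$ relatively bounded
commutators. Hence $\varrho=(z-H_\kappa)^{-1}$ satisfies
$[\varrho,A]=\varrho[H_\kappa,A]\varrho$, see \cite[Ch.~6]{ABG}. By iteration,
$\ad_A^j(\varrho)$ is a finite sum of products
$\varrho\ad_A^{j_1}(H_\kappa)\varrho\cdots\ad_A^{j_l}(H_\kappa)\varrho$. These
and their $\kappa$-derivatives are $O(|\Im z|^{-\nu-2})$ for bounded $z$. The
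Helffer--Sj\"ostrand formula gives the two bounds. The last claim follows from
$[V\varrho,A]=[V,A]\varrho+V[\varrho,A]$.
\end{proof}

We now construct $\phi$. Let $E=E_{[-2r,2r]}(H)$. As $r\to0$, $E-P$ tends to $0$
strongly, so $(E-P)K(E-P)$ tends to $0$ in norm. We may thus fix $r$ such that
\begin{equation}\label{mourre}
E\,i[H,A]\,E\ge\tfrac\theta2E-CP\,.
\end{equation}
Set $I=(-r,r)$ and $\phi=\alpha-i\beta$. Here $\alpha\in C_0^\infty(\mathbb R)$
is real, with $\alpha(x)=x$ for $|x|\le3r$. The function $\beta$ is smooth with
values in $[0,1]$, vanishes on $I$, and equals $1$ for $|x|\ge2r$. The bounded
operator $B_\kappa=i[\alpha(H_\kappa),A]$ satisfies $EB_0E=E\,i[H,A]\,E$, whence
\begin{equation}\label{B0}
B_0\ge\tfrac\theta4-C(1-E)-CP\,.
\end{equation}
This inequality and $\alpha(H)\in C^\nu(A)$ are the hypotheses under which
Theorem \ref{mw} is proved in \cite{MW}. In particular $AJ$ is bounded.

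We have $1-E\le\beta(H)$. By Lemma \ref{reg}, and after rescaling $A$, there is
thus a $\gamma\ge5$ such that for small $\kappa$
\begin{equation}\label{Bk}
B_\kappa\ge5-\gamma P-\gamma\beta(H_\kappa)\,.
\end{equation}
Since $i[\beta(H_\kappa),A]$ is self-adjoint,
$\Im T=-\beta(H_\kappa)-\e B_\kappa+O(\e^2)$. For small $\e>0$ this gives
\begin{equation}\label{diss}
\Im T\le-4\e+\gamma\e P\,.
\end{equation}
Let $T^0$ be the operator $T$ at $\kappa=0$, and $R=(z-T)^{-1}$. From
$DX(\e)=-\e^{\nu-1}\ad_A^\nu(X)/(\nu-1)!$ we obtain
\begin{equation}\label{DT}
\begin{gathered}
\|DT\|\le C\e^{\nu-1}\,,\qquad DR=R(DT)R\,,\\
\|T-T^0\|\le C|\kappa|\,,\qquad\|D(T-T^0)\|\le C|\kappa|\e^{\nu-1}\,.
\end{gathered}
\end{equation}

We compare $T$ with $T_\flat=T-i\gamma\e P$. By (\ref{diss}),
$\|e^{-iT_\flat t}\|\le e^{-4\e t}$ for $t\ge0$. So for $\Im z\ge-3\e$ the
resolvent $R_\flat=(z-T_\flat)^{-1}$ satisfies
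$\|R_\flat\|\le(\Im z+4\e)^{-1}$, and by Plancherel's theorem
\begin{equation}\label{L2}
\int\bigl(\|R_\flat f\|^2+\|R_\flat^*f\|^2\bigr)\,dx\le C\e^{-1}\|f\|^2
\end{equation}
on each horizontal line $z=x+iy$ there. In this half-plane the spectrum of $T$
consists of the zeros of the determinant of
\[S(z)=1-i\gamma\e J^*R_\flat J\,,\]
with the same algebraic multiplicities \cite[IV.6]{Ka}. Elsewhere in it,
\begin{equation}\label{wood}
R=R_\flat+i\gamma\e R_\flat JS^{-1}J^*R_\flat\,,\qquad
S^{-1}=1+i\gamma\e J^*RJ\,.
\end{equation}

\begin{lem}\label{pert}
There is $c_0>0$ such that, if $\e\le c_0$ and $|\kappa|\le c_0\e$, then $T$ has
exactly $N$ eigenvalues in $\Im z\ge-3\e$, counted with multiplicity. They lie
in $|z|<\e/4$, and $\|R\|\le C/\e$ in the rest of that half-plane.
\end{lem}
\begin{proof}
Let $\tilde J=(1-\e A)J$. From $L_0J=0$ and $[L_0,A]J=L_0AJ$ we get
\begin{equation}\label{quasi}
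T^0\tilde J=O(\e^2)\,.
\end{equation}
Therefore $(z-T_\flat)\tilde J=(z+i\gamma\e)\tilde J+O(\e^2+|\kappa|)$. We apply
$J^*R_\flat$, divide by $z+i\gamma\e$, which has modulus at least $2\e$, and use
$\tilde J=J+O(\e)$. The result is
\[S(z)=\frac z{z+i\gamma\e}+O(\e+|\kappa|/\e)\,,\qquad(\Im z\ge-3\e)\,.\]
The claims follow from (\ref{wood}) and the argument principle for $\det S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $\e_0\le c_0$ and $|\kappa|\le c_0\e_0$. We choose $y_k$ inductively,
assuming that at $\e=\e_k$ at most $N$ eigenvalues of $T$ lie above
$\Im z=-\e_k$. For $k=0$ this holds by Lemma \ref{pert}.

First let $\e=\e_k$. We can pick $y_k\in[\e/2,3\e/4]$ such that $\ell_k$ has
distance at least $\e/(8N+8)$ from the spectrum. For real $x$, the function
$\zeta\mapsto\det S(x+\e\zeta)$ is analytic and bounded by $(1+\gamma)^N$ in
$\Im\zeta>-3$. Its modulus at $\zeta=2i\gamma$ is at least $2^{-N}$, and it has
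no zeros within distance $1/(8N+8)$ of the point $-iy_k/\e$. Its modulus at that
point is then bounded below in terms of $N$ and $\gamma$ alone. Otherwise
Montel's theorem would give a sequence of such functions with a limit that is
not identically zero but vanishes at the centre of a disc free of their zeros,
against Hurwitz's theorem. Hence $S^{-1}$ is bounded on $\ell_k$, and
$\|J^*RJ\|\le M/\e_k$ there, with $M=M(N,\gamma)$.

Now fix $z\in\ell_k$ and let $\e$ decrease from $\e_k$ to $\e_{k+1}$. Throughout,
$\e/2\le y_k\le2\e$. While $z$ is in the resolvent set, (\ref{wood}) and
(\ref{DT}) together with $DJ=AJ$ give
\[\|R\|\le C(\e^{-1}+\|J^*RJ\|)\,,\qquad
\|\partial_\e J^*RJ\|\le C(\|R\|+\e\|R\|^2)\,.\]
As long as $\|J^*RJ\|\le(M+1)/\e_k$, the derivative is at most $C'/\e_k$. The
total change of $J^*RJ$ is then at most $C'$, which is less than $1/\e_k$ if
$\e_0$ is small. By continuity $z$ stays in the resolvent set and the bound
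holds on the whole interval. Consequently the rank $N_k\le N$ of $\Pi_k$ is
constant. Since $y_k\ge\e_{k+1}$, the induction hypothesis holds for $k+1$. This
proves a).

We have also shown that $S^{-1}$ is uniformly bounded on $\ell_k$. By
(\ref{wood}), the estimate (\ref{L2}) holds on $\ell_k$ for $R$ as well. Write
$U_k(t)$ and $e^{-iT_\flat t}$ as Riesz integrals over a segment of $\ell_k$,
closed by a large semicircle below it. Both $R-R_\flat$ and $DR$ are
$O(|z|^{-2})$ at infinity, so that for $t\ge0$
\begin{align*}
U_k(t)&=e^{-iT_\flat t}-\frac{\gamma\e}{2\pi}\int_{\ell_k}
e^{-izt}R_\flat JS^{-1}J^*R_\flat\,dz\,,\\
DU_k(t)&=\frac i{2\pi}\int_{\ell_k}e^{-izt}R(DT)R\,dz\,.
\end{align*}
We take matrix elements and use the Cauchy--Schwarz inequality with (\ref{L2}).
This gives (\ref{U}).
\end{proof}

We shall also need a limiting absorption estimate. It comes from Mourre's
differential inequality \cite{Mo}, after the eigenvalue has been moved away by a
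multiple of $P$ as in \cite{AHS,FMS}. Put $R_\sharp(z)=(z-T+iP)^{-1}$ and
$\|f\|_A=\|f\|+\|Af\|$.

\begin{lem}\label{lap}
For $\Im z\ge0$, $0<\e\le\e_0$ and $f,f'\in\cD(A)$,
\[|(f',R_\sharp f)|\le C\|f'\|_A\|f\|_A\,,\qquad
\|R_\sharp f\|\le C\e^{-1/2}\|f\|_A\,.\]
Moreover $F(z,0)$ has a limit as $z\to0$, $\Im z>0$.
\end{lem}
\begin{proof}
Let $m=(f,R_\sharp f)$. By (\ref{diss}), $\Im(T-iP)\le-4\e-P/2$. Hence
\[4\e\|R_\sharp f\|^2+\tfrac12\|PR_\sharp f\|^2\le|m|\,,\]
and likewise for $R_\sharp^*$. Since $D(T-iP)=O(\e)-i(AP-PA)$,
\begin{align*}
|\partial_\e m|&\le\|Af\|\bigl(\|R_\sharp f\|+\|R_\sharp^*f\|\bigr)
+|(R_\sharp^*f,D(T-iP)R_\sharp f)|\\
&\le C\e^{-1/2}\bigl(\|Af\|^2+|m|\bigr)\,.
\end{align*}
At $\e_0$ we have $|m|\le\|f\|^2/4\e_0$. Gronwall's inequality and polarization
give both bounds.

They also show that $m$ converges as $\e\to0$, uniformly in $\Im z\ge0$. Take
$\kappa=0$ and $f\in\Ran\bar PVP$, which lies in $\cD(A)$ by Lemma \ref{reg}.
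Then $(f,(z-L_0)^{-1}f)$ extends continuously to $\Im z\ge0$. Finally,
$(z-x)^{-1}-(z-\phi(x))^{-1}$ converges uniformly in $x$ as $z\to0$, because it
vanishes on $I$ and $\phi$ is bounded away from $0$ outside $I$.
\end{proof}

\section{Construction of the resonances and decay law}\label{s3}

The remainder is small in $\kappa$ because $\Ran P$ nearly lies in $\Ran\Pi_k$.
To exploit this, we deform $J$ so that the inclusion is exact at $\kappa=0$. Let
$\Pi^0$ be the Riesz projection of $T^0$ for the disc $|z|<\e/4$, and set
\begin{gather*}
J_\e=\Pi^0\sum_{j=0}^{\nu-2}\frac{(-\e A)^j}{j!}J\,,\qquad
J'_\e=\sum_{j=0}^{\nu-2}\frac{\e^j}{j!}(A^jJ)^*\,\Pi^0\,,\\
J^g_\e=J_\e+Z(\e)J_\e\,,\qquad Z=g(H_\kappa)-g(H)\,.
\end{gather*}
By Lemma \ref{pert} and (\ref{DT}), integration over the circle gives
$\Pi^0=O(1)$, $T^0\Pi^0=O(\e)$ and $D\Pi^0=O(\e^{\nu-2})$. With (\ref{quasi})
and $(z-T^0)^{-1}-z^{-1}=z^{-1}(z-T^0)^{-1}T^0$ it also gives
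$\Pi^0\tilde J=\tilde J+O(\e)$. The sum in $J_\e$ equals $\tilde J+O(\e)$, and
applying $D$ to it yields $(-\e)^{\nu-2}A^{\nu-1}J/(\nu-2)!$, which is bounded
by Theorem \ref{mw}. Therefore
\begin{equation}\label{J}
J_\e=J+O(\e)\,,\qquad DJ_\e=O(\e^{\nu-2})\,,\qquad
T^0J_\e=J_\e\Lambda\,,\quad\Lambda=O(\e^2)\,.
\end{equation}
For the last relation note that $J_\e$ maps $\Ran P$ bijectively onto
$\Ran\Pi^0$, and that $T^0J_\e=O(\e^2)$.

\begin{lem}\label{small}
Let $d_1=\min(1,|\kappa|\e^{-1/2})$ and $d_2=\min(1,|\kappa|\e^{-1})$. For
$\e_{k+1}\le\e\le\e_k$,
\[\|\bar\Pi_kJ^g_\e\|+\|J'_\e\bar\Pi_k\|\le Cd_1\,,\qquad
\|D(\bar\Pi_kJ^g_\e)\|+\|D(J'_\e\bar\Pi_k)\|\le C\e^{\nu-2}d_2\,.\]
\end{lem}
\begin{proof}
We drop the index $k$. By (\ref{U}) at $t=0$, $\bar\Pi=O(1)$ and
$D\bar\Pi=O(\e^{\nu-2})$. By Lemma \ref{reg} the term $Z(\e)J_\e$ contributes
$O(\kappa)$ and $O(\kappa\e^{\nu-2})$, which is admissible. Next, $-T^*$ is the
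deformed operator belonging to $-H,-V,-A$ and the function
$-\overline{\phi(-x)}$, and $(J'_\e)^*$ is the corresponding $J_\e$. So it
suffices to estimate $\bar\Pi J_\e$. The bounds with $d_1,d_2$ replaced by $1$
follow from (\ref{J}).

For the derivative we may thus assume $|\kappa|\le c_0\e$. By Lemma \ref{pert},
\[\bar\Pi J_\e=(\Pi^0-\Pi)J_\e\,,\qquad
\Pi-\Pi^0=\frac1{2\pi i}\oint_{|z|=\e/4}R\,(T-T^0)\,(z-T^0)^{-1}dz\,.\]
Now (\ref{DT}) gives $\Pi-\Pi^0=O(\kappa/\e)$ and
$D(\Pi-\Pi^0)=O(\kappa\e^{\nu-3})$, as required.

For the norm we may assume $\kappa^2\le\e$. Let $v$ be a unit eigenvector of
$\kappa J^*VJ$, with eigenvalue $x\in\mathbb R$. Put $f=\bar PL_\kappa Jv$. Then
$\|f\|_A\le C|\kappa|$ by Lemma \ref{reg} and $L_0J=0$. By (\ref{quad}),
$PL_\kappa Jv=xJv+O(\kappa^2)$. Since
$(T-T^0)J_\e=L_\kappa J+O(\kappa\e)$, we get
\[(T-x)J_\e v=J_\e\Lambda v+f+O(\kappa\e^{1/2})\,.\]
We remove $f$ by means of $\psi=R_\sharp(x)f$. It satisfies
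\[\|\psi\|\le C|\kappa|\e^{-1/2}\,,\qquad(T-x)\psi=-f+iP\psi\,.\]
Applying $J^*$ to this equation and using Lemma \ref{lap} once more,
\[(x+i)J^*\psi=J^*T\psi=J^*(L_\kappa-L_0)R_\sharp(x)f+O(\e)\|\psi\|
=O(\kappa^2+|\kappa|\e^{1/2})\,.\]
Altogether,
\[(T-x)(J_\e v+\psi)=J_\e\Lambda v+O(\kappa\e^{1/2})\,.\]
On $\Ran\bar\Pi$ the inverse of $T-x$ is $i\int_0^\infty e^{ixt}U(t)\,dt$, which
is $O(1/\e)$ by (\ref{U}). Letting $v$ run through an orthonormal basis, we
conclude
\[\|\bar\Pi J_\e\|\le C_1\e\|\bar\Pi J_\e\|+C|\kappa|\e^{-1/2}\,.\]
Here $C_1$ comes from (\ref{U}) and (\ref{J}) and does not depend on $\e_0$. For
small $\e_0$ the first term on the right can therefore be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first construct the remainder. For $\e_{k+1}\le\e\le\e_k$ let
\[b_k(\e,t)=J'_\e U_k(t)J^g_\e=(J'_\e\bar\Pi_k)\,U_k(t)\,(\bar\Pi_kJ^g_\e)\,.\]
The Leibniz rule, (\ref{U}), Lemma \ref{small} and $d_1\le d_2$ give
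\[\|\partial_\e b_k(\e,t)\|\le C\e^{\nu-2}d_1d_2\,e^{-\e t/2}\,,\qquad
\|b_0(\e_0,t)\|\le C\kappa^2e^{-\e_0t/2}\,.\]
Hence the sums
\[b^{(m)}(t)=b_0(\e_0,t)+\sum_{k=0}^m\bigl(b_k(\e_{k+1},t)-b_k(\e_k,t)\bigr)\]
converge, uniformly in $t\ge0$, to a limit $b(\kappa,t)$ with
\[\|b(\kappa,t)\|\le C\kappa^2e^{-\e_0t/2}
+C\int_0^{\e_0}\e^{\nu-2}d_1d_2\,e^{-\e t/2}\,d\e\,.\]
We estimate $d_1d_2$ in turn by $1$, by $|\kappa|\e^{-1/2}$ and, if $\nu\ge3$,
by $\kappa^2\e^{-3/2}$. This produces the entries of $\eta_\nu$. For $\nu=2$ the
remaining entry comes from
\[\int_0^{|\kappa|}|\kappa|\e^{-1/2}d\e+\int_{|\kappa|}^\infty\kappa^2\e^{-3/2}d\e
=4|\kappa|^{3/2}\,.\]

We next identify the main term. Let $u(\e,t)=J'_\e e^{-iTt}J^g_\e$. As $\e\to0$
it converges, locally uniformly in $t$, to
\[u(t)=J^*e^{-iL_\kappa t}g(H_\kappa)J=J^*e^{-iH_\kappa t}g(H_\kappa)J\,.\]
Rearranging the sum, we find for $\mathcal E_m(t)=u(\e_{m+1},t)-b^{(m)}(t)$
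\begin{equation}\label{tele}
\mathcal E_m(t)=J'_\e e^{-iTt}\Pi_mJ^g_\e\Big|_{\e=\e_{m+1}}
+\sum_{k=1}^mJ'_\e e^{-iTt}(\Pi_{k-1}-\Pi_k)J^g_\e\Big|_{\e=\e_k}\,.
\end{equation}
Since $y_k\le y_{k-1}$, the difference $\Pi_{k-1}-\Pi_k$ is a Riesz projection
of rank $N_{k-1}-N_k$. The ranks in (\ref{tele}) thus add up to $N_0\le N$.
Taking the direct sum of the ranges, we can write
\[\mathcal E_m(t)=X_me^{-iT_mt}Y_m\]
with an operator $T_m$ on a space of dimension $N_0$.

By (\ref{quad}), $X_mY_m=\mathcal E_m(0)$ converges to
\[a(\kappa):=u(0)-b(\kappa,0)=1+O(\eta_\nu(\kappa,0))\,,\]
which is invertible. For large $m$ this forces $N_0=N$ and makes $X_m$, $Y_m$
invertible. Then $\mathcal E_m(t)\mathcal E_m(0)^{-1}=X_me^{-iT_mt}X_m^{-1}$ is a
semigroup. Its locally uniform limit $(u(t)-b(\kappa,t))a(\kappa)^{-1}$ is a
bounded continuous semigroup on $\Ran P$, and so has the form
$e^{-ih_\kappa t}$. This proves (\ref{law}) and (\ref{rem}).

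It remains to show (\ref{exp}). The limit $F(i0,0)$ exists by Lemma \ref{lap}.
Let $y=|\kappa|^{2/3}$ and $G=J^*(iy-H_\kappa)^{-1}J$. The Laplace transform of
(\ref{law}), with (\ref{quad}) used to remove $g$, and the Feshbach formula read
\[G=(iy-h_\kappa)^{-1}a(\kappa)+O(|\kappa|^{3/2}/y)\,,\qquad
G^{-1}=iy-\kappa J^*VJ-\kappa^2F(iy,\kappa)\,.\]
Since $F(iy,\kappa)=O(1/y)$, we have $G^{-1}=O(y)$. Inverting the first relation
gives $iy-h_\kappa=G^{-1}+O(|\kappa|^{3/2}y)$, that is,
\[h_\kappa=\kappa J^*VJ+\kappa^2F(iy,\kappa)+O(|\kappa|^{13/6})\,.\]
Finally, $\psi_\pm=(\pm iy-\widehat H)^{-1}\bar PVJ$ satisfies
$\|\psi_\pm\|^2\le\|F(iy,0)\|/y\le C/y$, and so
$\|\widehat V\psi_\pm\|^2\le C/y$. The second order resolvent expansion yields
\[F(iy,\kappa)-F(iy,0)=O(|\kappa|/y+\kappa^2/y^2)=o(1)\,.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
a) Multiply (\ref{law}) by $e^{iEt}$ and take the Ces\`aro limit. We obtain
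$g(E)PE_{\{E\}}(H_\kappa)P=\pi_Ea(\kappa)$, where $\pi_E$ is a projection onto
$\ker(h_\kappa-E)$. If $H_\kappa\psi=E\psi$ with $E\in I$, the virial theorem and
(\ref{Bk}) give $\gamma\|P\psi\|^2\ge5\|\psi\|^2$. So $P$ is injective on the
eigenspace, and comparing ranks proves the claim.

b) The difference of the two main terms is $O(t^{1-\nu})$. If $h_\kappa$ is
real, this implies $\tilde h_\kappa=h_\kappa$. Otherwise
$\tau=1/|\Im h_\kappa|$ is large by (\ref{exp}), and
\[(\tilde a/a)\,e^{-i(\tilde h_\kappa-h_\kappa)t}=1+O(\tau^{1-\nu})\,,\qquad
(\tau\le t\le2\tau)\,.\]
Taking a continuous logarithm gives
$|\tilde h_\kappa-h_\kappa|\tau\le C\tau^{1-\nu}$.

c) In the preceding proof replace $J'_\e$, or $J^g_\e$, or both, by
\[\sum_{j\le\nu-2}\frac{\e^j}{j!}A^jW\qquad\text{and}\qquad
g(H_\kappa)(\e)\sum_{j\le\nu-2}\frac{(-\e)^j}{j!}A^jW\,,\]
respectively, regarded as maps to and from a copy of $\cH$ on which $A$ is read
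as $0$. These operators are $O(1)$ and their $D$-derivatives are
$O(\e^{\nu-2})$. The remainder estimate therefore holds with $d_1=d_2=1$, and
gives $O(\langle t\rangle^{1-\nu})$. In (\ref{tele}) the factors $X_m,Y_m$ change
into $\tilde X_m,\tilde Y_m$, while $T_m$ is the same. Now
\[\tilde X_me^{-iT_mt}\tilde Y_m=(\tilde X_mY_m)\,\mathcal E_m(0)^{-1}
\mathcal E_m(t)\,\mathcal E_m(0)^{-1}(X_m\tilde Y_m)\,.\]
The outer factors are the values at $t=0$ of the two mixed versions of
$\mathcal E_m$. They converge to uniformly bounded limits, which proves c).
\end{proof}

\section{Optimality of the remainder}\label{s4}

Parts a) and b) of Theorem \ref{sharp} use a Friedrichs model whose eigenvector
has a prescribed tail $\xi$. On $\mathbb C\oplus L^2(\mathbb R)$, with
$p=-i\,d/dx$, let
\begin{equation}\label{model}
H=\begin{pmatrix}(\xi,p\xi)&-(p\xi,\cdot)\\-p\xi&p\end{pmatrix},\qquad
A=0\oplus x\,.
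\end{equation}
The kernel of $H$ is spanned by $\varphi=\cN^{1/2}(1,\xi)$, where
$\cN=(1+\|\xi\|^2)^{-1}$. The group $e^{isA}$ preserves $\cD(H)$, and $i[H,A]-1$
has finite rank. The first $\nu$ commutators are bounded if
$\xi\in L^2$ and $(1+|x|)^\nu p\xi\in L^2$. The lower bounds come from the fact
that an exponential satisfies $u(\tau)u(3\tau)=u(2\tau)^2$.

\begin{proof}[Proof of Theorem \ref{sharp}]
a) We may assume that $\tau$ is large and, if $\nu=2$, that $\tau\ge1/\kappa$,
since increasing $\tau$ to these values changes $\eta_\nu$ by a bounded factor.
Fix $0\le\chi\in C_0^\infty((\frac52,3))$ with $\|\chi\|=1$, and set
\begin{gather*}
\xi(x)=\sigma\tau^{-1/2}e^{i\kappa x}\chi(-x/\tau)\,,\qquad
\sigma=\frac{\tau^{1-\nu}}{1+\kappa\tau}\,,\\
V=\begin{pmatrix}1&s(w,\cdot)\\sw&0\end{pmatrix},\qquad
w(x)=\sqrt2\,e^{-x}1_{x>0}\,.
\end{gather*}
The number $s\in(0,1]$ is defined by
$\rho:=\kappa s\sqrt\tau=\min(\delta,\kappa\sqrt\tau)$, with a small constant
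$\delta$ to be fixed below. We have $\|x^jp\xi\|\le C\tau^{j-\nu}$,
$\|x^{\nu-1}\xi\|\le C$ and $i[H,A]\ge\frac12-P$. So the data are uniform. Put
$\omega=\kappa\tau\sigma$. Then $\rho\omega$ is comparable to
$\eta_\nu(\kappa,\tau)$, and $\omega=o(\rho)$. Here $o(\cdot)$ refers to
$\tau\to\infty$, $\kappa\to0$ at fixed $\delta$.

Let $\varrho=(z-p)^{-1}$, $\Im z>0$. Since $e^{-ipt}$ translates to the right,
$(\xi,\varrho w)=(p\xi,\varrho w)=0$ and $(w,\varrho w)=(z+i)^{-1}$. Abbreviate
\[m=(\xi,\varrho\xi)\,,\quad k=1-(\xi,\varrho p\xi)=\cN^{-1}-zm\,,\quad
l=\kappa s(w,\varrho\xi)\,,\quad\Sigma=\kappa+\frac{\kappa^2s^2}{z+i}\,.\]
Block inversion gives, for $G(z)=(\varphi,(z-H_\kappa)^{-1}\varphi)$,
\[G=\cN\Bigl(m+\frac{k(k+l)}{z(k+l)-\Sigma}\Bigr)\,,\qquad\text{whence}\qquad
G^{-1}=z-\frac{\cN k\Sigma}{k+l-\cN m\Sigma}\,.\]
On the line $\Im z=1/\tau$ we have $|m|\le\tau\sigma^2$, $k=1+o(1)$,
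$|l|\le C\rho\sigma$ and $\tau|\cN\Sigma-\kappa|\le\delta^2+o(1)$. With
$G_0=(z-\cN\Sigma)^{-1}$ it follows that
\[G^{-1}=G_0^{-1}+\kappa l+o(\rho\omega/\tau)\,.\]
Both $G$ and $G_0$ equal $(z-\kappa)^{-1}(1+O(\delta^2)+o(1))$ there, so that
\begin{equation}\label{G}
G=G_0-\frac{\kappa l}{(z-\kappa)^2}+(O(\delta^2)+o(1))\rho\omega\tau\,.
\end{equation}

Let $u$, $u^{(0)}$, $u^{(1)}$ be the functions whose transforms
$-i\int_0^\infty e^{izt}(\cdot)\,dt$ are $G$, $G_0$ and
$-\kappa l(z-\kappa)^{-2}$. Fix $0\le\vartheta\in C_0^\infty((0,\frac12))$ with
integral $1$, and form the averages
\[[f]_j=\tau^{-1}\int\vartheta(t/\tau-j)e^{i\kappa t}f(t)\,dt\,,\qquad
(j=1,2,3)\,.\]
By Parseval's identity, $|[f]_j|$ is at most $C/\tau$ times the supremum of the
transform of $f$ on $\Im z=1/\tau$. In particular
$[u^{(0)}]_j=1+O(\delta^2)+o(1)$. The rational function $G_0$ has one pole near
$0$ and one near $-i$, the latter with residue $O(\kappa^2)$. Thus $u^{(0)}$ is
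an exponential up to $O(\kappa^2e^{-t/2})$. Furthermore,
\[u^{(1)}(t)=\kappa^2s\int_0^t(t-t')e^{-i\kappa(t-t')}(w,\xi(\cdot-t'))\,dt'\]
vanishes for $t\le5\tau/2$. For $3\tau\le t\le4\tau$ it satisfies
\[e^{i\kappa t}u^{(1)}(t)=\rho\omega\Bigl(\sqrt2\int(t/\tau-x)\chi(x)\,dx+o(1)\Bigr)\,.\]
Hence $[u^{(1)}]_1=[u^{(1)}]_2=0$ and $[u^{(1)}]_3=(c_1+o(1))\rho\omega$, where
$c_1>0$ depends only on $\chi$ and $\vartheta$. The cutoff $g$ is negligible,
because (\ref{quad}) and the rapid decay of $\hat\vartheta$ give
$[u-u_\kappa]_j=O(\kappa^2\tau^{-\nu})=o(\rho\omega)$.

The quantity $Q(f)=[f]_1[f]_3-[f]_2^2$ vanishes for every exponential $f$. By
(\ref{G}) we therefore have
\[Q(u_\kappa)=(c_1+O(\delta^2)+o(1))\rho\omega\,.\]
We fix $\delta$ so small that $|Q(u_\kappa)|\ge c_1\rho\omega/2$ for large $\tau$
and small $\kappa$. If $u_\kappa$ is within $d\le1$ of an exponential for
$t\ge\tau$, then $|Q(u_\kappa)|\le Cd$. This proves a).

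b) Choose $q$ with $\nu-\frac12<q<n+2$, and take $\xi(x)=(1+x^2)^{-q/2}$ in
(\ref{model}). Add a second copy of $L^2(\mathbb R)$, on which $H=p$ and $A=x$.
Let $V$ interchange the two copies and vanish on $\mathbb C$. Condition
\ref{con} holds, and $(\varphi,V\varphi)=0$. Write $e^{-iEt}g(E)=1-iEt+E^2f_t(E)$
with $f_t$ bounded and continuous. For fixed $t$ and $\kappa\to0$,
\[u_\kappa(t)=1+\kappa^2(V\varphi,f_t(H_\kappa)V\varphi)
=1+\kappa^2v(t)+o(\kappa^2)\,,\]
where $v''(t)=-\cN(\xi,e^{-ipt}g(p)\xi)$. This is the convolution of
$-\cN\xi*\xi$ with a Schwartz function of integral $1$. So $v''(t)\sim-ct^{-q}$
as $t\to\infty$, with $c>0$. For large $\tau$ we obtain
\[\lim_{\kappa\to0}\kappa^{-2}
|u_\kappa(\tau)u_\kappa(3\tau)-u_\kappa(2\tau)^2|
=|v(\tau)-2v(2\tau)+v(3\tau)|\ge c'\tau^{2-q}\,.\]
The bound in b) would make the left side $O(\tau^{-n})$, contrary to $q<n+2$.

c) On $\mathbb C\oplus L^2(\mathbb R)$ let $H=0\oplus f(x)$ and
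$A=0\oplus i\,d/dx$, where $f$ is the inverse function of
$E\mapsto\int_0^E(2+\cos\log|E'|)\,dE'$. Then $i[H,A]=0\oplus f'$ with
$\frac13\le f'\le1$. Let $V$ be off-diagonal, with an even form factor
$w\in C_0^\infty$ which equals $1$ near $0$. Condition \ref{con} holds with
$\nu=1$. The function $F$ does not depend on $\kappa$, and as $y\downarrow0$
\[M(y):=iF(iy)=\int\frac{2+\cos\log|yx|}{1+x^2}\,dx+o(1)
=2\pi+\frac{\pi\cos\log y}{\cosh(\pi/2)}+o(1)\,.\]
Suppose that $\sup_t|u_\kappa(t)-ae^{-i\mu t}|\to0$ along a sequence
$\kappa\to0$. Then $a\to1$, and the Laplace transform gives
\[\frac y{y+i\mu}=\frac y{y+\kappa^2M(y)}+o(1)\]
uniformly in $y>0$. Hence $M(y)=i\mu/\kappa^2+o(1)$ uniformly for
$\kappa^2\le y\le e^{2\pi}\kappa^2$. This is impossible, since $\cos\log y$ runs
through a full period on that interval.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHS} S. Agmon, I. Herbst, E. Skibsted, Perturbation of embedded
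eigenvalues in the generalized $N$-body problem, Comm. Math. Phys. 122 (1989).
\bibitem{ABG} W. Amrein, A. Boutet de Monvel, V. Georgescu, \emph{$C_0$-groups,
commutator methods and spectral theory of $N$-body Hamiltonians}, Birkh\"auser,
1996.
\bibitem{CMR} C. Cancelier, A. Martinez, T. Ramond, Quantum resonances without
analyticity, Asymptot. Anal. 44 (2005).
\bibitem{CGH} L. Cattaneo, G.M. Graf, W. Hunziker, A general resonance theory
based on Mourre's inequality, Ann. Henri Poincar\'e 7 (2006);
arXiv:math-ph/0507063.
\bibitem{CJN} H. Cornean, A. Jensen, G. Nenciu, Metastable states when the Fermi
Golden Rule constant vanishes, Comm. Math. Phys. 334 (2015); arXiv:1311.7502.
\bibitem{CoSo} O. Costin, A. Soffer, Resonance theory for Schr\"odinger
operators, Comm. Math. Phys. 224 (2001).
\bibitem{FMS} J. Faupin, J.S. M{\o}ller, E. Skibsted, Second order perturbation
theory for embedded eigenvalues, Comm. Math. Phys. 306 (2011); arXiv:1006.5869.
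\bibitem{Hu} W. Hunziker, Resonances, metastable states and exponential decay
laws in perturbation theory, Comm. Math. Phys. 132 (1990).
\bibitem{JMP} A. Jensen, E. Mourre, P. Perry, Multiple commutator estimates and
resolvent smoothness in quantum scattering theory, Ann. Inst. H. Poincar\'e
Phys. Th\'eor. 41 (1984).
\bibitem{JN1} A. Jensen, G. Nenciu, The Fermi Golden Rule and its form at
thresholds in odd dimensions, Comm. Math. Phys. 261 (2006).
\bibitem{JN2} A. Jensen, G. Nenciu, On the Fermi Golden Rule: degenerate
eigenvalues, in \emph{Perspectives in Operator Algebras and Mathematical
Physics}, Theta, 2008, 91--103.
\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, Springer,
1976.
\bibitem{KR} M. Klein, J. Rama, Almost exponential decay of quantum resonance
states and Paley--Wiener type estimates in Gevrey spaces, Ann. Henri Poincar\'e
11 (2010).
\bibitem{KM} M. K\"onenberg, M. Merkli, On the irreversible dynamics emerging
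from quantum resonances, J. Math. Phys. 57 (2016); arXiv:1503.02972.
\bibitem{MeSi} M. Merkli, I.M. Sigal, A time-dependent theory of quantum
resonances, Comm. Math. Phys. 201 (1999).
\bibitem{MW} J.S. M{\o}ller, M. Westrich, Regularity of eigenstates in regular
Mourre theory, J. Funct. Anal. 260 (2011); arXiv:1006.0410.
\bibitem{Mo} E. Mourre, Absence of singular continuous spectrum for certain
self-adjoint operators, Comm. Math. Phys. 78 (1981).
\bibitem{Or} A. Orth, Quantum mechanical resonance and limiting absorption: the
many body problem, Comm. Math. Phys. 126 (1990).
\bibitem{SW} A. Soffer, M.I. Weinstein, Time dependent resonance theory, Geom.
Funct. Anal. 8 (1998).
\bibitem{TZ} S.-H. Tang, M. Zworski, Resonance expansions of scattered waves,
Comm. Pure Appl. Math. 53 (2000).
\end{thebibliography}

\end{document}
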